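# High-order moments and boundary law of active Brownian run-and-tumble particles in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the active Brownian run-and-tumble particle (ABRTP) in any dimension $d\ge2$, in free space or in a harmonic trap. We prove that its rescaled moments of even order $n$ decay as $n^{-\beta}e^{-\kappa\sqrt n}$, and not geometrically as had been inferred numerically in 2D. We also obtain the exact asymptotic probability of finding the particle near the boundary of its support. The constants $\kappa$ and $\beta$ are explicit, and at finite time so is the amplitude. In the active Brownian limit we solve the steady state moment recursion: every moment is an explicit sum over integer partitions. In this limit we also prove a duality between dimensions and evaluate the steady state amplitude.

## I. Introduction

Swimming bacteria, crawling cells and catalytic colloids consume energy in order to move, and their statistics are far from equilibrium even for a single particle [1]. Two minimal models describe such motion. The direction of an *active Brownian particle* (ABP) diffuses, while that of a *run-and-tumble particle* (RTP) is redrawn at random times.

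The RTP in a harmonic trap is now well understood. Guéneau, Majumdar and Schehr found its steady state and all its moments in any dimension [2], and recursions are known for a finite tumble time [3]. For the trapped ABP there are series expansions [4] and recursions for the moments [5–8]. However, as Frydel stressed [8], no expression for a moment of arbitrary order was available. He also noticed from the first four even moments that one particular 2D ABP and one particular 3D ABP share the distribution of a coordinate.

Results near the boundary of the support are scarcer. The closest is that of Gredat, Dornic and Luck [5]. They analyzed, near the unit circle, a Brownian functional equivalent to the steady state of the 2D ABP, and we claim no priority for the form of the boundary law in that case. Large deviation functions are also known for the free 2D ABP at long [6] and short [9] times, and for trapped particles with a short correlation time [10].

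Sun, Wei, Zhang, Ye and Podgornik [11] combined the two models into the ABRTP, which alternates between active Brownian runs and pauses. They derived a recursion for its moments in 2D and left 3D open. From plots of the moments they inferred a geometric decay with the order.

Here we treat every $d\ge2$ and obtain three main results.

1. For all switching rates, at finite time and in the steady state, we find the asymptotics of the moments, Eq. (26), and of the probability near the boundary, Eqs. (27) and (28). The decay is a stretched exponential.
2. For the trapped ABP we give all steady state moments in closed form, Eq. (7). This proves Frydel's observation and extends it to every pair of dimensions.
3. We evaluate the amplitude of the asymptotic laws for the ABRTP at finite time, Eq. (29), and for the ABP in the steady state, Eq. (34).

Section II solves the ABP recursion. Section III introduces the ABRTP and analyzes its generating function. Section IV draws the consequences for the moments and the distribution, and Section V concludes. Throughout, $\simeq$ means that the ratio of the two sides tends to one.

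## II. Active Brownian particles revisited

A trapped ABP obeys $\dot{\mathbf r}=-b\mathbf r+v\mathbf F$, where $\mathbf F$ diffuses on the unit sphere with generator $D\Delta$ and $D>0$. In this section we consider the steady state, in units where $b=v=1$. By isotropy it is enough to study one coordinate $x$.

Put $y=(1-F_x)/2$ and $W=(1-x)/2$. Then $\dot W=y-W$, and $y$ is a diffusion with generator $DL_c$, where

$$L_c=y(1-y)\partial_y^2+(a-cy)\partial_y,\qquad a=\frac{d-1}{2},\quad c=2a. \tag{1}$$

This operator is self-adjoint with respect to the stationary law

$$\mu_c(dy)=\frac{N_c}{\Gamma(a)}\,y^{a-1}(1-y)^{c-a-1}dy,\qquad N_c=\frac{\Gamma(c)}{\Gamma(c-a)}. \tag{2}$$

It will be useful to allow any $c\ge 2a$.

### A. Moments in closed form

Stationarity of $M_{n,k}=\langle W^ny^k\rangle$ gives

$$[n+Dk(k+c-1)]M_{n,k}=nM_{n-1,k+1}+Dk(k+a-1)M_{n,k-1}. \tag{3}$$

Starting from $M_{0,0}=1$, induction on $n+k$ and then on $n$ determines every $M_{n,k}$ as a rational function of $a,c,D$. For $G(z,q)=\langle e^{zW+qy}\rangle$, Eq. (3) is equivalent to

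$$q\left[q\partial_q^2+(c-q)\partial_q-a\right]G=\frac zD(\partial_q-\partial_z)G. \tag{4}$$

We solve this with the Kummer function of matrix argument. Let $\lambda$ be a partition. For the box in row $i$ and column $j$ of its Young diagram, let $A$ be the number of boxes to its right and $B$ the number below it. Define

$$\Phi(z_0,\dots,z_m)=\sum_\lambda J^{(\alpha)}_\lambda\prod_{(i,j)\in\lambda}\frac{a+j-1-\frac{i-1}{\alpha}}{\left(c+j-1-\frac{i-1}{\alpha}\right)(1+B+\alpha A)\left(1+A+\frac B\alpha\right)}. \tag{5}$$

The Jack polynomial $J^{(\alpha)}_\lambda$ is a homogeneous polynomial of degree $|\lambda|$ in $z_0,\dots,z_m$. Its expansion in power sums has coefficients that are rational in $\alpha$ and independent of $m$, and the coefficient of $(\sum_i z_i)^{|\lambda|}$ is one [12].

We use the confluent case of a theorem of Yan and Kaneko [13]: for $\alpha>0$, and $c$ such that no denominator vanishes,

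$$\left[z_0\partial_0^2+(c-z_0)\partial_0-a\right]\Phi=-\frac1\alpha\sum_{j=1}^m\frac{z_j}{z_0-z_j}(\partial_0-\partial_j)\Phi. \tag{6}$$

Let $\Phi_m(z,q)=\Phi(q,z/m,\dots,z/m)$. By symmetry $\partial_j\Phi=\partial_z\Phi_m$ at this point for every $j\ge1$. Therefore

$$\left(q-\frac zm\right)\left[q\partial_q^2+(c-q)\partial_q-a\right]\Phi_m=-\frac z\alpha(\partial_q-\partial_z)\Phi_m .$$

The first power sum equals $q+z$, and for $k\ge2$ the $k$-th tends to $q^k$ as $m\to\infty$. Hence each Taylor coefficient of $\Phi_m$ converges, and the limiting series solves Eq. (4) with $D=-\alpha$.

Coefficient by coefficient this is an identity between rational functions, so it also holds for negative $\alpha$. Since Eq. (3) has a unique solution, the limiting series is $G$. At $q=0$ we have $J^{(\alpha)}_\lambda\to z^{|\lambda|}$, and so

$$\boxed{\left\langle\left(\frac{1-x}{2}\right)^n\right\rangle=n!\sum_{|\lambda|=n}\ \prod_{(i,j)\in\lambda}\frac{a+j-1+\frac{i-1}{D}}{\left(2a+j-1+\frac{i-1}{D}\right)(1+B-DA)\left(1+A-\frac BD\right)}} \tag{7}$$

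At rational $D$ single terms may have poles. They cancel in the sum, because Eq. (3) is regular for $D>0$, and the sum is then read as a limit. For $n=2$ the two partitions give the known value $\langle x^2\rangle=1/[d(1+(d-1)D)]$.

Transposing $\lambda$ exchanges $i$ with $j$ and $A$ with $B$. It follows that Eq. (7) is invariant under

$$(a,D)\longmapsto(aD,\,1/D). \tag{8}$$

Moments determine a distribution of bounded support, so we obtain a duality. *For any $d,d'\ge2$, the coordinate $x$ has the same steady state distribution in dimension $d$ with $D=(d'-1)/(d-1)$ as in dimension $d'$ with $D=(d-1)/(d'-1)$.* The coincidence found in Ref. [8] is the case $d=2$, $d'=3$.

### B. Shift relation

Let $\psi_c(z,y)=\langle e^{-zW}\,|\,y\rangle$. By reversibility and the Feynman–Kac formula,

$$z\partial_z\psi_c=(DL_c-zy)\psi_c,\qquad\psi_c(0,y)=1 .$$

The Taylor coefficients of $\psi_c$ in $z$ are polynomials in $y$. This equation fixes them uniquely, since $n-DL_c$ is invertible on polynomials for $n\ge1$. We claim that

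$$\psi_c(z,y)=\int K\,\psi_{c+1/D}(z,y')\,\mu_{c+1/D}(dy'),\qquad K={}_0F_1\!\left(a;-\frac{zyy'}{D}\right). \tag{9}$$

The operators $z\partial_z$, $y\partial_y$ and $y'\partial_{y'}$ all act on $K$ in the same way, which we denote by $\vartheta$. The differential equation of ${}_0F_1$ gives

$$(DL_c-zy)K=-z(y+y')K-D\vartheta(\vartheta+c-1)K .$$

Subtracting the same identity in the variable $y'$, with parameter $c+1/D$, we find

$$(DL_c-zy)K=z\partial_zK+(DL'_{c+1/D}-zy')K .$$

Since $L'_{c+1/D}$ is self-adjoint, the right side of Eq. (9) obeys the equation of $\psi_c$. It has polynomial Taylor coefficients and equals one at $z=0$, which proves the claim.

The forms of Eqs. (7) and (9) were suggested by the Jack expansion of Virasoro Whittaker vectors [14] and by the integral symmetries of quantum Painlevé equations [15].

## III. Active Brownian run-and-tumble particles

### A. Equation of motion

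We now take $\dot{\mathbf r}=-b\mathbf r+v\mathbf F$ with $b\ge0$ and $\mathbf r(0)=0$. In the run state $\mathbf F$ diffuses on the sphere as before. At rate $\gamma_R\ge0$ the particle enters the tumble state $T$, where $\mathbf F=0$. It leaves $T$ at a finite rate $\gamma_T>0$, in a uniformly random direction. As in Ref. [11], $\mathbf F$ is stationary, so the particle runs with probability $p=\gamma_T/(\gamma_R+\gamma_T)$.

At time $t$ the particle lies in the ball of radius $R=v(1-e^{-bt})/b$, which is $vt$ in free space. The steady state is the case $b>0$, $t=\infty$.

The variable $y=(1-F_x)/2$ equals $1/2$ in the tumble state. The internal state lies in $[0,1]\cup\{T\}$ and has generator $DL_c+\mathcal S$. Here $L_c$ acts in the run state only, and

$$\mathcal Sf(y)=\gamma_R[f(T)-f(y)],\qquad\mathcal Sf(T)=\gamma_T\Big[\int f\,d\mu_c-f(T)\Big].$$

Both operators are self-adjoint and nonpositive with respect to the stationary law $\pi=p\mu_c+(1-p)\delta_T$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\pi)$, and $\|\cdot\|_1$ for the norm of $L^1(\pi)$.

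Integrating the equation of motion, with time $\sigma$ counted from the moment of observation, gives

$$W=\frac{R-x}{2v}=\int_{-t}^0e^{b\sigma}y(\sigma)\,d\sigma .$$

By the Feynman–Kac formula, $\Psi(z)=\langle e^{-zW}\rangle$ equals $(1,\psi(0))$, where

$$\dot\psi=-H\psi,\qquad H=-DL_c-\mathcal S+\zeta y,\qquad\zeta=ze^{b\sigma},\qquad\psi(-t)=1. \tag{10}$$

For real $z\ge0$ we have $0<\psi\le1$.

### B. Recursive relation

Moments of a given order follow in any dimension by a routine extension of Refs. [7, 8]. Let $P_l$ be the Gegenbauer polynomials of the sphere, normalized by $P_l(1)=1$. For $l\ge1$ they obey

$$F_xP_l=(1-e_l)P_{l+1}+e_lP_{l-1},\qquad e_l=\frac{l}{2l+d-2}.$$

Let $m_{n,l}$ and $m_n$ be the Laplace transforms in $t$, with variable $\xi$, of $\langle x^nP_l(F_x)\mathbf 1_{\rm run}\rangle$ and $\langle x^n\rangle$. Applying the generator to these functions and to $x^n\mathbf 1_T$ gives, for $n,l\ge1$,

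$$m_{n,l}=\frac{nv\,[(1-e_l)m_{n-1,l+1}+e_lm_{n-1,l-1}]}{\xi+nb+\gamma_R+Dl(l+d-2)},$$

$$m_n=\frac{nv\,m_{n-1,1}}{\xi+nb},\qquad m_{n,0}=\frac{\xi+nb+\gamma_T}{\xi+nb+\gamma_T+\gamma_R}\,m_n, \tag{11}$$

with $m_{0,l}=p\,\delta_{l0}/\xi$. This supplies the 3D moments left open in Ref. [11]. To reach high orders we turn to $\Psi(z)$ at large $z$.

### C. Trial state

Define $q>0$ and $\Omega$ by

$$Dq(q+c)=\zeta,\qquad\Omega=2q+c,$$

so that $0\le\dot q\le bq$. Below, $\Omega$ is large. The letters $C$ and $\delta$ denote positive constants that may depend on the model parameters and on $t$, but not on $z$ or $\sigma$.

In the run state let $H_0=-DL_c+\zeta y$. For any smooth function $\varphi$,

$$e^{qy}H_0(e^{-qy}\varphi)=D\left[-L_c\varphi+2qy(1-y)\varphi'+(aq+q^2y^2)\varphi\right]. \tag{12}$$

We therefore choose a trial state $h\propto e^{-qy}$ in the run state, with $h(T)=0$ and $\|h\|=1$. A bar denotes an average with weight $h^2$. Watson's lemma gives

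$$\overline{y^k}=\frac{(a)_k}{\Omega^k}\left[1+O(\Omega^{-1})\right],\qquad\|h\|_1=\sqrt{pN_c}\left(\frac2q\right)^{a/2}\left[1+O(\Omega^{-1})\right]. \tag{13}$$

The energy of the trial state is $E=(h,Hh)=D(aq+q^2\overline{y^2})+\gamma_R$. Thus

$$E=a\sqrt{D\zeta}+\chi+O(\Omega^{-1}),\qquad\chi=\gamma_R-\tfrac14Da(2c-a-1). \tag{14}$$

The residual $\rho=(H-E)h$ equals $Dq^2(y^2-\overline{y^2})h$ in the run state and $-\gamma_T\int h\,d\mu_c$ at $T$. Also $\dot h=-\dot q(y-\bar y)h$. Both functions are orthogonal to $h$, and

$$\|\rho\|+\|\dot h\|\le C,\qquad\|\rho\|_1+\|\dot h\|_1\le C\Omega^{-a/2}. \tag{15}$$

We also need a gap above the trial state:

$$(f,Hf)\ge\left(E+\tfrac12D\Omega\right)\|f\|^2\qquad\text{for }f\perp h. \tag{16}$$

To prove this we may drop $-\mathcal S\ge0$. The tumble state then has energy $\zeta/2\gg\Omega$, so only $H_0$ has to be examined. Barta's inequality says that if $\phi$ has constant sign on an interval, the form of $H_0$ there is at least $\inf(H_0\phi/\phi)$. Taking $\phi=h$ gives $H_0\ge Daq$.

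Next let $y_*\in(0,1)$ be the root of $cy-a+2qy(1-y)$. It satisfies $2qy_*\le a$, because $c>a$. For $\phi=(y-y_*)e^{-qy}$, Eq. (12) gives

$$\frac{H_0\phi}{D\phi}=aq+\Omega-2qy_*-2qy+q^2y^2\ \ge\ aq+\Omega-a-1 .$$

Barta's inequality on the two sides of $y_*$ extends this bound to the form of $H_0$ on all functions vanishing at $y_*$. By the min-max principle, the second eigenvalue of $H_0$ is at least $D(aq+\Omega-a-1)$.

Since $\|(H_0-Daq)h\|\le C$, the normalized ground state of $H_0$ lies within $O(\Omega^{-1})$ of $h$. Its overlap with any $f\perp h$ is therefore $O(\|f\|/\Omega)$. Together with $E=Daq+O(1)$, this proves Eq. (16).

### D. Generating function at large argument

Write $\psi=e^{-\int^\sigma E}(uh+f)$, with $f\perp h$. Positivity of $\psi$ gives $u>0$. Equation (10) becomes

$$\dot u=(\dot h-\rho,f),\qquad\dot f=-(H-E)f-u(\rho+\dot h)-\dot uh. \tag{17}$$

By Eqs. (15) and (16), the norm $\|f\|$ and the ratio $\theta=\|f\|/u$ satisfy

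$$\frac{|\dot u|}{u}\le C\theta,\qquad\frac{d\|f\|}{d\sigma}\le-\frac{D\Omega}2\|f\|+Cu,\qquad\dot\theta\le-\frac{D\Omega}2\theta+C(1+\theta^2). \tag{18}$$

For small $\delta$, the region $\theta\le\delta\Omega$ is invariant, and inside it $\dot\theta\le-D\Omega\theta/4+C$. If the solution is in this region at time $\sigma_1$, then afterwards

$$\theta(\sigma)\le\theta(\sigma_1)\exp\Big(-\frac D4\int_{\sigma_1}^\sigma\Omega\Big)+\frac C\Omega. \tag{19}$$

To compute $\Psi$ we must also control $f$ in $L^1$. The generator $DL_c+\mathcal S$ does not increase the $L^1$ norm. Moreover, $\zeta y-E\ge-C\Omega$ everywhere, and $\zeta y-E\ge D\Omega$ outside a set of measure $O(\Omega^{-a})$. Using the Cauchy–Schwarz inequality on that set, we obtain from Eqs. (15) and (17)

$$\frac{d\|f\|_1}{d\sigma}\le-D\Omega\|f\|_1+C\Omega^{-a/2}u\,(1+\Omega\theta).$$

Once $\theta=O(\Omega^{-1})$, and after a transient that decays as $\exp(-D\int\Omega)$, this gives

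$$\|f\|_1\le\frac C\Omega\,u\|h\|_1,\qquad\Psi=e^{-\int E}\,u\|h\|_1\left[1+O(\Omega^{-1})\right]. \tag{20}$$

It remains to show that the solution enters the invariant region.

*Finite time.* Here $\Omega$ is of order $\sqrt z$ throughout. We start $\int E$ at $-t$, where $u=\|h\|_1$. During an initial interval of length $z^{-1/2}$ we have $\int E=O(1)$. Since $\psi\le1$,

$$|\dot u|=e^{\int E}\,|(\dot h-\rho,\psi)|\le C\Omega^{-a/2}.$$

Thus $u$ changes by a relative amount $O(\Omega^{-1})$. At the end of the interval, Jensen's inequality and the stationarity of $y$ give

$$\|\psi\|^2\le\|\psi\|_1\le\int\exp\left(-e^{-bt}\sqrt z\,y\right)d\pi\le C\Omega^{-a}.$$

Hence $\theta=O(1)$ at that time. By Eq. (19), the integral of $\theta$ over the remaining time is $O(\Omega^{-1})$, so $u(0)=u(-t)[1+O(\Omega^{-1})]$. Equations (13), (14) and (20) now give

$$\Psi(z)=pN_c\left(\frac{4D}z\right)^{a/2}\exp\left[\Big(\frac{ab}4-\chi\Big)t-a\sqrt{Dz}\int_0^te^{-bs/2}ds\right]\left[1+O(z^{-1/2})\right]. \tag{21}$$

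*Steady state.* Set $b=1$. Now $\psi$ depends on $z$ and $\sigma$ only through $\zeta$, so we follow a single solution as $\zeta\to\infty$. We start $\int E$ at $\zeta=1$. If $\theta>\delta\Omega$ for all large $\zeta$, the second inequality in Eq. (18) implies

$$\ln\|\psi\|\le-[2a+2+o(1)]\sqrt{D\zeta}.$$

To exclude this, take $\varphi=(1-y)^k$ in the run state and $\varphi(T)=0$, with $k=\sqrt{\zeta/D}+2+1/D$. In the run state,

$$L_c\varphi=\Big[k(k+c-a-1)\frac y{1-y}-ak\Big]\varphi,\qquad\dot\varphi\ge-\dot k\,\frac y{1-y}\,\varphi .$$

Our choice of $k$ ensures $Dk(k+c-a-1)\ge\zeta+\dot k$. Therefore $\dot\varphi-H\varphi\ge-(Dak+\gamma_R)\varphi$ in every state. Pairing with $\psi>0$ and integrating gives

$$\ln\|\psi\|\ge\ln(\varphi,\psi)\ge-[2a+o(1)]\sqrt{D\zeta},$$

a contradiction.

Thus Eq. (19) applies. Then $\dot u/u=O(\zeta^{-1/2})$ is integrable in $\sigma$, and $u$ has a finite positive limit. Equation (20) yields a constant $0<\mathcal B(c)<\infty$ such that

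$$\Psi(z)=\mathcal B(c)\left(\frac zD\right)^{-a/4-\chi}e^{-2a\sqrt{Dz}}\left[1+O(z^{-1/2})\right]. \tag{22}$$

### E. Complex argument

Real asymptotics alone do not determine the prefactor of a tail probability. We therefore show that, for real $\eta$ in any fixed bounded interval,

$$|\Psi(z+i\eta z)|\le C\,\Psi(z)\left(e^{-\delta\eta^2\sqrt z}+z^{-1/2}\right). \tag{23}$$

The proof uses a modified norm, an idea from the theory of hypocoercivity [16].

Let $\psi_\eta$ solve Eq. (10) with $\zeta$ replaced by $(1+i\eta)\zeta$. Its probabilistic representation gives $|\psi_\eta|\le\psi$. We work on the final time interval of length $\min(t/2,1)$. There $\Omega$ is of order $\sqrt z$, $\theta=O(\Omega^{-1})$, and $u$ is asymptotically constant. Define

$$\phi=e^{\int(E+i\eta\zeta\bar y)}\psi_\eta=Uh+\phi_\perp,\qquad g=\Omega(y-\bar y)h,\qquad V=(g,\phi),$$

where $\phi_\perp\perp h$. Then $\dot\phi=-(H-E)\phi-i\eta\zeta(y-\bar y)\phi$.

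We have $g\perp h$, so $|V|\le C\|\phi_\perp\|$. Equations (12) and (13) give $\|g\|^2\to a$ and $\|\dot g\|=O(1)$, and show that $\|(H-E)g\|$ and $\zeta\|(y-\bar y)g\|$ are $O(\Omega)$. Also $((H-E)g,h)=(g,\rho)=O(1)$. Consequently

$$\frac{d\|\phi\|^2}{d\sigma}\le-D\Omega\|\phi_\perp\|^2+C|U|\,\|\phi_\perp\|,\qquad|\dot U|\le C\Omega\|\phi_\perp\|,$$

$$\dot V=-i\eta\frac\zeta\Omega\|g\|^2U+O\left(|U|+\Omega\|\phi_\perp\|\right).$$

Since $\zeta/\Omega\simeq D\Omega/4$, Young's inequality gives

$$\frac d{d\sigma}\left[\eta\operatorname{Im}(U^*V)\right]\le-\delta\eta^2\Omega|U|^2+\frac C\Omega|U|^2+C\Omega\|\phi_\perp\|^2 .$$

For a sufficiently small fixed $\delta_0>0$, the quantity $\mathcal F=\|\phi\|^2+\delta_0\eta\operatorname{Im}(U^*V)$ is comparable to $\|\phi\|^2$ and satisfies $\dot{\mathcal F}\le(-\delta\eta^2\Omega+C/\Omega)\mathcal F$. At the start of the interval $\|\phi\|\le\|uh+f\|\le Cu$. At its end, therefore, $\|\phi\|\le Cu\,e^{-\delta\eta^2\sqrt z}$.

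Finally, $|\phi|\le uh+|f|$ implies $|\phi|\le(|\phi|uh)^{1/2}+|f|$. By Hölder's inequality,

$$\|\phi\|_1\le(u\|\phi\|)^{1/2}\Big(\int h^{2/3}d\pi\Big)^{3/4}+\|f\|_1 .$$

The factor containing $h$ is $O(\Omega^{-a/2})$, the same order as $\|h\|_1$. With Eq. (20) this proves Eq. (23).

## IV. Results

### A. High-order moments and the boundary

Set $c=2a$, $w=1-x/R$, and $Z(\omega)=\langle e^{-\omega w}\rangle=\Psi(2v\omega/R)$. Equations (21) and (22) both have the form

$$Z(\omega)\simeq\mathcal A\,\omega^{-\beta}e^{-\kappa\sqrt\omega}, \tag{24}$$

$$\kappa^2=2(d-1)^2\,\frac Db\tanh\frac{bt}4 . \tag{25}$$

The values of $\beta$ and $\mathcal A$ are listed in the next two subsections. We now show that, as $n\to\infty$ through even integers and as $\epsilon\to0$,

$$\boxed{\left\langle(x/R)^n\right\rangle\simeq2\mathcal A\,e^{-\kappa^2/8}\,n^{-\beta}e^{-\kappa\sqrt n}} \tag{26}$$

$$\boxed{\mathbb P\left[x>(1-\epsilon)R\right]\simeq\frac{2\mathcal A}\kappa\sqrt{\frac\epsilon\pi}\left(\frac{2\epsilon}\kappa\right)^{2\beta}e^{-\kappa^2/(4\epsilon)}} \tag{27}$$

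$$\mathbb P\left[|\mathbf r|>(1-\epsilon)R\right]\simeq\frac{\Gamma(a)}{\Gamma(2a)}\left(\frac{\kappa^2}{2\epsilon^2}\right)^a\,\mathbb P\left[x>(1-\epsilon)R\right]. \tag{28}$$

Let $\langle\cdot\rangle_\omega$ denote the average tilted by $e^{-\omega w}/Z(\omega)$.

*Moments.* By the symmetry $x\to-x$,

$$\langle(x/R)^n\rangle=2Z(n)\left\langle e^{nw}(1-w)_+^n\right\rangle_n .$$

Equation (24) gives $Z(n+s\sqrt n)/Z(n)\to e^{-\kappa s/2}$, so $\sqrt n\,w\to\kappa/2$ in probability under the tilt. The averaged quantity lies in $[0,1]$ and equals $\exp[-nw^2/2+O(nw^3)]$ for small $w$. Its average tends to $e^{-\kappa^2/8}$, which proves Eq. (26).

*One coordinate.* Choose $\omega=\kappa^2/(4\epsilon^2)$, and put $X=\omega(w-\epsilon)$ and $\Sigma^2=\kappa\sqrt\omega/4$. Then

$$\mathbb P[w<\epsilon]=Z(\omega)\,e^{\omega\epsilon}\left\langle e^X\mathbf 1_{X<0}\right\rangle_\omega .$$

Equation (24) gives $\langle e^{-sX/\Sigma}\rangle_\omega\to e^{s^2/2}$ for real $s$, so $X/\Sigma$ converges to a standard Gaussian.

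We sharpen this by Stone's method for local limit theorems [17]. Let $\varphi$ be continuous and integrable, with compactly supported Fourier transform $\hat\varphi$. Then

$$\Sigma\langle\varphi(X)\rangle_\omega=\frac1{2\pi}\int\hat\varphi(s/\Sigma)\left\langle e^{isX/\Sigma}\right\rangle_\omega ds\ \longrightarrow\ \frac1{\sqrt{2\pi}}\int\varphi .$$

Indeed, Eq. (23) bounds the integrand by $C(e^{-\delta s^2}+\omega^{-1/2})$. The first term is integrable. The second contributes $O(\omega^{-1/4})$, because the range of integration has length $O(\Sigma)$.

The function $e^X\mathbf 1_{X<0}$ has majorants and minorants of this type whose integrals are arbitrarily close to one [18]. Hence $\langle e^X\mathbf 1_{X<0}\rangle_\omega\simeq1/(\sqrt{2\pi}\,\Sigma)$, which gives Eq. (27).

*Radial distance.* The direction of $\mathbf r$ is uniform and independent of $\varrho=|\mathbf r|/R$. For $\varrho>1/2$, Watson's lemma gives

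$$\langle e^{-\omega w}\,|\,\varrho\rangle=N_{2a}(2\omega\varrho)^{-a}e^{-\omega(1-\varrho)}\left[1+O(|\omega|^{-1})\right],$$

uniformly in any sector $|\operatorname{Im}\omega|\le C\operatorname{Re}\omega$. The event $\varrho\le1/2$ contributes at most $e^{-\operatorname{Re}\omega/2}$ to $|Z|$. Therefore

$$Z_r(\omega):=\left\langle\varrho^{-a}e^{-\omega(1-\varrho)}\mathbf 1_{\varrho>1/2}\right\rangle=\frac{(2\omega)^a}{N_{2a}}\left[Z(\omega)+O\!\left(\frac{Z(\operatorname{Re}\omega)}{|\omega|}\right)\right].$$

So $Z_r$ obeys Eq. (23), and it obeys Eq. (24) with the extra factor $(2\omega)^a/N_{2a}$. The preceding argument applies to it. Since $\varrho^{-a}\to1$ at the boundary, we obtain Eq. (28).

### B. Free space and finite time

At any finite time, with or without the trap, Eq. (21) gives

$$\beta=\frac{d-1}4,\qquad\mathcal A=p\,e^{-\gamma_Rt}\,\frac{\Gamma(2a)}{\Gamma(a)}\left(\frac{2DR}v\right)^{a/2}\exp\left\{\frac{at}4\left[b+(3a-1)D\right]\right\}. \tag{29}$$

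Tumbling enters only through $p\,e^{-\gamma_Rt}$, the probability of one uninterrupted run. In free space $\kappa^2=(d-1)^2Dt/2$. For the free 2D particle, which was used to model cell migration in Ref. [11], Eq. (26) reads

$$\left\langle\left(\frac x{vt}\right)^n\right\rangle\simeq\frac{2p\,e^{-\gamma_Rt}}{\sqrt\pi}\left(\frac{2Dt}n\right)^{1/4}e^{-\sqrt{Dtn/2}} .$$

### C. Steady state in harmonic trap

In units where $b=v=1$, Eq. (22) gives $\mathcal A=(D/2)^\beta\,\mathcal B(2a)$ and

$$\boxed{\kappa=(d-1)\sqrt{2D},\qquad\beta=\gamma_R+\frac{d-1}8-\frac{(d-1)(3d-5)}{16}\,D} \tag{30}$$

In 2D the even moments are thus asymptotically proportional to

$$n^{D/16-1/8-\gamma_R}\,e^{-\sqrt{2Dn}} . \tag{31}$$

This rules out the geometric law suggested in Ref. [11], and it explains the trends reported there. The leading decay depends only on $D$, the rate $\gamma_R$ changes the power, and $\gamma_T$ affects only the amplitude.

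For $\gamma_R=0$ we can evaluate the amplitude as well. We find a functional equation for $\mathcal B(c)$, and then fix its solution at large $c$.

*Functional equation.* Put $Y=y\sqrt{z/D}$. By Eq. (20), the probability measure $\psi_c\,d\mu_c/\Psi_c$ converges in total variation to the gamma law $Y^{a-1}e^{-Y}dY/\Gamma(a)$ as $z\to\infty$. The kernel in Eq. (9) is ${}_0F_1(a;-YY')$. It is bounded by one for $a\ge1/2$, and its average over this gamma law in $Y'$ is $e^{-Y}$.

Hence $\psi_c/\Psi_{c+1/D}\to e^{-Y}$ uniformly in $Y$. Integrating against $\mu_c$ over $Y\le1$ gives $\Psi_c\simeq N_c(z/D)^{-a/2}\,\Psi_{c+1/D}$. By Eq. (22), this means

$$\mathcal B(c)=\frac{\Gamma(c)}{\Gamma(c-a)}\,\mathcal B(c+1/D). \tag{32}$$

*Large $c$.* Now $\Omega\ge c$ is large at all times. For $m=c-a-1\ge1$ we have

$$e^{-my}(1-my^2)\le(1-y)_+^m\le e^{-my}.$$

The first estimate in Eq. (13) therefore holds uniformly in $c$ and in $q\ge0$. So do Eq. (16) and the bound $\|\rho\|+\|\dot h\|\le Cq/\Omega$, as there is no tumble state.

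Start $\int E$ at $\zeta=0$, where $u=1$ and $f=0$. Then Eqs. (17) and (19) give $\theta\le C/\Omega$ and $|\dot u|/u\le Cq/\Omega^2$. Also

$$E=Daq+Da(a+1)\frac{q^2}{\Omega^2}+O\Big(\frac q{\Omega^2}\Big),\qquad d\sigma=\frac{\Omega\,dq}{q(q+c)} .$$

The integral of $q/\Omega^2$ over all times is $(\ln2)/c$. Thus $\ln u=O(1/c)$, and uniformly in $q$,

$$\frac1D\int E\,d\sigma=2aq-ac\ln\Big(1+\frac qc\Big)+a(a+1)\ln\frac{1+q/c}{\sqrt{1+2q/c}}+O(1/c).$$

Insert this in Eq. (20) and let $z\to\infty$ at fixed $c$, using $2q=2\sqrt{z/D}-c+o(1)$. With $\ln N_c=a\ln c+O(1/c)$, the result is

$$\ln\mathcal B(c)=aDc(1-\ln c)+\nu\ln(2c)+O(1/c),\qquad\nu=\frac a2\left[1+(a+1)D\right]. \tag{33}$$

*Solution.* Equations (32) and (33) determine $\mathcal B$, because the ratio of two solutions is periodic and tends to one. The solution is

$$\boxed{\ln\mathcal B(c)=aDc(1-\ln c)+\nu\ln(2c)-\int_0^\infty e^{-cs}\left[Q(s)-\frac{aD}s-\nu\right]\frac{ds}s} \tag{34}$$

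where

$$Q(s)=\frac{e^{as}-1}{(1-e^{-s})(1-e^{-s/D})} .$$

To verify this, note that the bracket is $O(s)$ at small $s$, so Eq. (33) holds. The second derivative in $c$ of the right side is $-\int_0^\infty se^{-cs}Q(s)\,ds$. The difference of its values at $c$ and $c+1/D$ is

$$-\int_0^\infty se^{-cs}\,\frac{e^{as}-1}{1-e^{-s}}\,ds=\frac{d^2}{dc^2}\ln N_c .$$

Thus $\ln[\mathcal B(c)/\mathcal B(c+1/D)]$ and $\ln N_c$ differ by an affine function of $c$. Both are $a\ln c+o(1)$ at infinity, so they are equal, and Eq. (32) holds.

In 3D, where $a=1$, the answer is simpler. Stirling's formula shows that $\mathcal B(c)=2^\nu\sqrt{2\pi}\,D^{Dc-\nu}/\Gamma(Dc-D)$ satisfies Eqs. (32) and (33). For the trapped 3D ABP we therefore have

$$\langle x^n\rangle\simeq\frac{4\sqrt{2\pi}\,e^{-D}}{\Gamma(D)}\,(8Dn)^{D/2-1/4}\,e^{-\sqrt{8Dn}} . \tag{35}$$

This can be checked by hand. At $D=1/2$ the right side is $4\sqrt{2/e}\;e^{-2\sqrt n}$. The exact moments of order $2,4,6$ are $1/6$, $11/200$ and $811/35280$, in agreement with Ref. [8]. Their ratios to Eq. (35) are $0.822$, $0.875$ and $0.899$, each close to $1-1/(4\sqrt n)$.

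## V. Conclusion

We have determined the high-order moments of the ABRTP and its statistics near the boundary, in every dimension $d\ge2$, at finite time and in the steady state. Any nonzero rotational diffusion replaces the power laws of the RTP by a stretched exponential for the moments and an essential singularity for the boundary probability. In the ABP limit, all steady state moments and their asymptotic amplitude have closed forms, and different dimensions are related by an exact duality.

Two questions remain open. For $\gamma_R>0$ we have shown that the steady state amplitude exists and is positive, but we have no analogue of Eqs. (7) and (34). In addition, our boundary laws concern probabilities. Pointwise asymptotics of the density would require a further estimate beyond Eq. (23), at unbounded frequencies.
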